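\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\ub}{\overline{\beta}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

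\title[Uniqueness and convergence for evolving phylogenies]{Uniqueness and convergence for evolving phylogenies with trait-dependent branching and competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kliem and Winter introduced a branching model for virus phylogenies in which branching rates depend on the trait and competition depends on mass, traits and genetic distance. They proved tightness in the space of marked metric measure spaces and derived a martingale problem for the limit points. Uniqueness and the existence of a mark function were left open. We show that the martingale problem is well-posed for Borel rates and arbitrary initial laws. The particle systems converge to its solution if the rates are continuous almost everywhere, and they need not converge otherwise. If the mutation probability is positive, then at all positive times before extinction the limiting phylogeny has a mark function and is compact, non-atomic and of dimension one.
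\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction and Motivation}

A rapidly mutating virus is observed through samples of gene sequences. The phylogeny reconstructed from a sample carries information on the immune response of the host \cite{GPG04}. Because of cross-immunity, the pressure on a strain depends on its genetic distance from the other strains present. A model of this effect has to record distances as well as traits, and the distances feed back into the dynamics.

Kliem and Winter \cite{KW19} proposed such a model, with values in the marked metric measure spaces of \cite{GPW09,DGP11}. Particles branch at a rate $\beta$ that depends on their trait. They compete through a kernel $\Gamma$ that depends on the total mass, on both traits and on the number of substitutions separating the two particles. The main results of \cite{KW19} state that the rescaled systems are tight and that their limit points solve a martingale problem. Uniqueness was deferred to later work, and Remark~2.5 there asks whether the limit points admit a mark function.\footnote{Statements of \cite{KW19} are numbered as in the arXiv version of May 2017.} We are not aware of a later answer to either question.

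In this paper we answer both. The martingale problem is well-posed without any continuity, symmetry or moment condition (Theorem~\ref{T:wp}). The whole sequence of particle systems converges when the rates are continuous almost everywhere, which includes a sharp radius of cross-immunity (Theorem~\ref{T:conv}). In the presence of mutation, every limit point has a mark function at all positive times, and we determine its dimension (Theorem~\ref{T:geom}). Examples show that neither the continuity condition for convergence nor the lower bound on $\beta$ can be dropped.

Well-posedness is known for several related dynamics. The tree-valued Fleming--Viot process was characterized in \cite{GPW13} and, with mutation and selection, in \cite{DGP12}. The neutral genealogy-valued Feller diffusion is treated in \cite{DG19}. Closest to our setting is \cite{BGKTW23}, where a lookdown construction gives a well-posed martingale problem for two competing types with fluctuating total mass, and an extension to more types is outlined. There the natural branching rate is constant, the metric is the genealogical ultrametric, and the interaction does not depend on it. For measure-valued and historical models with competition see \cite{MT12,Kli14,BSW21}. Absence of atoms and existence of a mark function for the tree-valued Fleming--Viot process are due to \cite{DGP13,KL15}.

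Our strategy is the classical one of Dawson \cite{Daw78}: remove the interaction by a change of measure. It was used for trees in \cite{DGP12}. Two difficulties arise here. First, a non-symmetric kernel $\Gamma$ is in general not a gradient, and the martingale problem provides no martingale measure against which to integrate it. We obtain the density from the Riesz representation theorem, as in \cite{Leo12}, and identify it by the extremality argument of \cite{JY77}. Second, even without competition there is no obvious smooth dual, since $\beta$ is only measurable and the domain of the mutation operator need not be a core. We use the positivity of the moment measures instead, through a version of Echeverr\'ia's theorem \cite{Ech82,BK93}.

Section~\ref{S:model} contains the model and the results. Section~\ref{S:gen} deals with the generators. Sections~\ref{S:uniq} and~\ref{S:cc} treat the model without competition, giving first uniqueness and then compact containment, path properties and existence. Competition is added in Section~\ref{S:comp}, and the theorems are proved in Section~\ref{S:proofs}. We do not use the two main theorems of \cite{KW19}.

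\section{The model and the results}\label{S:model}

\subsection{The state space}
Fix a complete separable metric space $K$ of traits. A marked metric measure space is a triple $(X,r,\mu)$, where $(X,r)$ is a complete separable metric space and $\mu$ is a finite measure on $X\times K$. Two triples are identified if an isometry between the supports preserves the measure and the traits. The set of classes $\x$ is denoted by $\M^K$. We write $z=(x,\kappa)$, $m=\mu(X\times K)$ and $\bar\mu=\mu/m$. We also put $\mu(f):=\int f(\kappa)\,\mu(\dd z)$ for functions on $K$, and $\mu(B):=\mu(B\times K)$ for $B\subseteq X$. A \emph{mark function} is a measurable $\tilde\kappa:X\to K$ such that $\kappa=\tilde\kappa(x)$ for $\mu$-almost every $z$.

Let $\nu^\x$ be the law of $((r(x_i,x_j))_{i<j},(\kappa_i)_i)$ for an i.i.d.\ sequence with law $\bar\mu$. The marked Gromov-weak topology is that of weak convergence of $m\nu^\x$. We use the following facts from \cite{DGP11}; for finite measures see \cite[Section~1]{KL15} and \cite[Propositions~2.3 and~2.4]{KW19}.
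\begin{itemize}
\item[(M1)] The class $\x$ is determined by $m\nu^\x$, and $\M^K$ is Polish.
\item[(M2)] If $\x_n\to\x$, then all the spaces embed isometrically into one complete separable metric space $E$ in such a way that $\mu_n\Rightarrow\mu$ on $E\times K$.
\item[(M3)] A subset of $\M^K$ is relatively compact if and only if for each $\eps>0$ there are $J\in\N$ and a compact $K'\subseteq K$ such that each of its members has the following properties: $m\le J$; $\mu(X\times(K\setminus K'))\le\eps$; and after removing mass at most $\eps$, the space has diameter at most $J$ and is covered by $J$ balls of radius $\eps$.
\end{itemize}

\subsection{The particle model and its rescaling}
Fix $p\in[0,1]$, stochastic kernels $\alpha_N$ on $K$, and Borel functions $\beta:K\to\R_+$ and $\gamma^{\rm birth},\gamma^{\rm death}:\R_+\times\R_+\times K^2\to\R_+$. Put $\Gamma:=\gamma^{\rm birth}-\gamma^{\rm death}$ and
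\[
 G^{\rm birth}(z):=\int\bar\mu(\dd z')\,\gamma^{\rm birth}\big(m,r(x',x),\kappa',\kappa\big).
\]
Define $G^{\rm death}$ and $G$ in the same way from $\gamma^{\rm death}$ and $\Gamma$.

The $N$th system $\X^N$ consists of finitely many individuals of mass $1/N$. Denote its state space by $\M^K_N$ and its generator by $\Omega_N$. An individual at $z=(x,\kappa)$ dies at rate $N\beta(\kappa)+G^{\rm death}(z)$ and gives birth at rate $N\beta(\kappa)+G^{\rm birth}(z)$. With probability $1-p$ the child is placed at $z$. With probability $p$ it is placed at $z^{1/N,\kappa'}$, where $\kappa'$ has law $\alpha_N(\kappa,\cdot)$. Here $z^{s,\kappa'}$ is a new point of trait $\kappa'$ at distance $r(x,y)+s$ from each $y\in X$. This is the model of \cite{KW19}, except that we do not require the initial distances to be multiples of $1/N$.

The next two assumptions are in force throughout.

\begin{ass}[Rates]\label{A:rates}
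There are constants with $0<\lb\le\beta\le\ub<\infty$ and $\Gamma\le\bar\gamma$, where $\bar\gamma\ge0$. For each $R$, the functions $\gamma^{\rm birth}$ and $\gamma^{\rm death}$ are bounded on $\{m\le R\}$ by some $\gamma_R<\infty$.
\end{ass}

Then $e^{-\bar\gamma t}m(\X^N_t)$ is a local supermartingale, so $\X^N$ does not explode.

\begin{ass}[Mutation]\label{A:mut}
Put $A_N:=N(\alpha_N-I)$.
\begin{itemize}
\item[(i)] The jump processes with generators $A_N$ are tight whenever their initial laws are.
\item[(ii)] There is a convergence determining algebra $\D(A)\subseteq C_b(K)$, containing the constants, such that for $f\in\D(A)$ the functions $A_Nf$ converge uniformly to some $Af\in C_b(K)$.
\item[(iii)] Uniqueness holds for the martingale problem for $A$ in the sense of \cite[Section~4.4]{EK86}: measurable solutions with the same initial law have the same finite-dimensional distributions.
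\end{itemize}
\end{ass}

Limit points of the jump processes solve the martingale problem for $A$. Hence these processes converge whenever their initial laws do. The limit is a c\`adl\`ag Markov process, and by a diagonal argument its law depends continuously on the starting point. Let $(P_t)$ be its semigroup and $U_c:=\int_0^\infty e^{-ct}P_t\,\dd t$. Then $U_c$ maps $C_b(K)$ into itself, and $U_c(cf-Af)=f$ for $f\in\D(A)$.

\begin{remark}[Comparison of the assumptions]
Assumption~\ref{A:mut} is Assumption~4 of \cite{KW19}, with the meaning of tightness and uniqueness spelled out and with density of $\D(A)$ in $C_b(K)$ weakened. Assumption~\ref{A:rates} is weaker than the conditions there, which include a bounded $\gamma^{\rm birth}$ and a linear bound on $\gamma^{\rm death}$. The third moment of the initial mass required there is not needed.
\end{remark}

The last assumption is used only for convergence.

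\begin{ass}[Continuity almost everywhere]\label{A:cont}
There are Borel sets $Z\subseteq(0,\infty)\times\R_+$ of Lebesgue measure zero and $K_0\subseteq K$ with $U_1\1_{K_0}\equiv0$ such that the following holds. The function $\beta$ is continuous at each $\kappa\notin K_0$, and $\Gamma$ is continuous at each $(m,r,\kappa,\kappa')$ with $m>0$, $(m,r)\notin Z$ and $\kappa,\kappa'\notin K_0$. If $p=0$, both sets are empty.
\end{ass}

\subsection{The martingale problem and the main results}

\begin{definition}[Test functions]
A \emph{monomial} of degree $n\ge1$ is a function
\[
 \Phi(\x)=\int\psi\,\dd\mu^{\otimes n},\qquad \psi(z_1,\dots,z_n)=\exp\Big(-\sum_{i<j}\lambda_{ij}r(x_i,x_j)\Big)\prod_{l=1}^nf_l(\kappa_l),
\]
with $\lambda_{ij}=\lambda_{ji}\ge0$ and $f_l\in\D(A)$. Let $\D$ be the linear span of the functions $g(m)\Phi$, where $\Phi$ is a monomial and $g\in C_c^\infty((0,\infty))$.
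\end{definition}

The space $\D$ is an algebra of bounded continuous functions. By (M1) it separates points. As $\M^K$ is Polish, so does a countable subfamily, and $\D+\R$ is measure determining.

For $F=g(m)\Phi$ with $g$ smooth, and for sums of such functions, put
\[
 \nabla^kF(z):=\partial_\eps^kF(X,r,\mu+\eps\delta_z)\big|_{\eps=0},\qquad
 \mathcal A\nabla F(z):=(\partial_s+A_{\kappa'})\nabla F(z^{s,\kappa'})\big|_{s=0,\,\kappa'=\kappa},
\]
and
\begin{equation}\label{e:Omega}
 \Omega F(\x):=\int\mu(\dd z)\,\big\{\beta(\kappa)\nabla^2F(z)+p\beta(\kappa)\,\mathcal A\nabla F(z)+G(z)\nabla F(z)\big\}.
\end{equation}
We write $\Omega^\Gamma$ when the kernel matters, and call the case $\Gamma\equiv0$ \emph{neutral}. Put $\lambda_l:=\sum_{j\ne l}\lambda_{lj}$, and let $A^{(l)}$ act on $\kappa_l$. For a monomial,
\begin{equation}\label{e:mono}
 \Omega\Phi=\sum_l\int\big\{p\beta(\kappa_l)(A^{(l)}-\lambda_l)+G(z_l)\big\}\psi\,\dd\mu^{\otimes n}
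 +\sum_{k\ne l}\int\beta(\kappa_k)\,\psi|_{z_l=z_k}\,\dd\mu^{\otimes(n-1)}.
\end{equation}
Moreover, \eqref{e:Omega} gives the product rule
\begin{equation}\label{e:Q}
 \Omega(FH)=F\Omega H+H\Omega F+Q(F,H),\qquad Q(F,H):=2\int\mu(\dd z)\,\beta(\kappa)\nabla F(z)\nabla H(z).
\end{equation}
For $F\in\D$ the function $\Omega F$ is bounded and Borel. A \emph{solution} of the $(\Omega,\D)$-martingale problem is a c\`adl\`ag $\M^K$-valued process $\X$ such that
\[
 M^F_t:=F(\X_t)-F(\X_0)-\int_0^t\Omega F(\X_s)\,\dd s
\]
is a martingale for every $F\in\D$. We write $\mu_t$ and $m_t$ for the measure and the mass of $\X_t$, and $\tau_R:=\inf\{t:m_t\ge R\}$.

\begin{theorem}[Well-posedness]\label{T:wp}
For every initial law on $\M^K$, the $(\Omega,\D)$-martingale problem has a solution, which is unique in law. It has continuous paths and the strong Markov property. On every bounded time interval its law is equivalent to that of the neutral solution with the same initial law.
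\end{theorem}

\begin{remark}[Relation with the operator of Kliem and Winter]
Apply \eqref{e:mono} and \eqref{e:Q} to $F=g(m)m^{-n}\Phi$. The result is the operator of \cite[Subsection~2.4]{KW19}. For instance, with $\hat\beta=\bar\mu(\beta)$, their natural branching term is
\[
 \frac{g(m)}m\int\Big\{\sum_{k\ne l}\beta(\kappa_k)\,\psi|_{z_l=z_k}+\Big(n(n+1)\hat\beta-2n\sum_l\beta(\kappa_l)\Big)\psi\Big\}\,\dd\bar\mu^{\otimes n}.
\]
The space $\D$ is contained in both domains $\widetilde\Pi$ and $\D(\Omega)$ used there. Theorem~\ref{T:wp} therefore gives uniqueness for either of them. We assert existence only for $\D$.
\end{remark}

\begin{theorem}[Convergence]\label{T:conv}
If $\{\X^N_0\}$ is tight, then $\{\X^N\}$ is tight in the Skorokhod space. If Assumption~\ref{A:cont} holds and $\X_0^N\Rightarrow\X_0$, then $\X^N\Rightarrow\X$, where $\X$ is the solution started in $\X_0$.
\end{theorem}

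\begin{theorem}[Mark function and geometry]\label{T:geom}
Let $p>0$. Let $\X$ be a solution of the martingale problem, or any limit point of the particle systems. Then almost surely, for all $t>0$ with $m_t>0$:
\begin{itemize}
\item[(i)] $\X_t$ admits a mark function;
\item[(ii)] $\mu_t(\cdot\times K)$ has no atoms, and its support is compact with Hausdorff and box dimension one.
\end{itemize}
\end{theorem}

In particular, no choice of $\Gamma$ produces a phylogeny with finitely many strains at a positive time before extinction. Part (i) fails for $p=0$: two clans of different traits at distance $1/N$ merge in the limit into a single point carrying both traits, and nothing separates them later.

\begin{proposition}[The hypotheses cannot be dropped]\label{P:sharp}\
\begin{itemize}
\item[(i)] There is a bounded Borel kernel for which, with $\beta\equiv1$, the sequence $\X^N$ has two different limit points although $\X_0^N$ is the same for all $N$. One of them does not solve the martingale problem.
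\item[(ii)] If $\lb=0$ is allowed, uniqueness fails for some bounded continuous rates.
\end{itemize}
\end{proposition}

By (i), some continuity of the rates has to be understood in \cite[Theorem~2]{KW19} as well.

\section{Convergence of generators and first properties of solutions}\label{S:gen}

The first lemma is the analogue of \cite[Proposition~4.3]{KW19} for our test functions.

\begin{lemma}[Convergence of generators]\label{L:gen}
For $F\in\D$ we have $\sup_{\M^K_N}|\Omega_NF-\Omega F|\to0$, uniformly over all $\beta$ with values in $[\lb,\ub]$.
\end{lemma}

\begin{proof}
For large $N$, both terms vanish unless $m$ lies in a fixed compact subset of $(0,\infty)$. On that set all the error terms below are uniform. By Taylor's formula, adding or removing an individual at $z$ changes $F$ by
\[
 \pm N^{-1}\nabla F(z)+\tfrac12N^{-2}\nabla^2F(z)+O(N^{-3}),
\]
and this holds also if $z$ is a new point. As functions of $(s,\kappa')$, both $\nabla F(z^{s,\kappa'})$ and $\nabla^2F(z^{s,\kappa'})$ are linear combinations, with bounded coefficients, of finitely many fixed functions $e^{-\lambda s}f(\kappa')$ with $f\in\D(A)$. By Assumption~\ref{A:mut}(ii), the mean change of $F$ at a birth from $z$ is therefore
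\[
 N^{-1}\nabla F(z)+N^{-2}\big(p\,\mathcal A\nabla F(z)+\tfrac12\nabla^2F(z)\big)+o(N^{-2}).
\]
Multiply the two changes by the corresponding rates and integrate against $N\mu$.
\end{proof}

Call $\x$ \emph{regular} if $\beta$ is continuous at $\kappa$, and $\Gamma$ is continuous at $(m,r(x',x),\kappa',\kappa)$, for $\mu^{\otimes2}$-almost every $(z,z')$. The \emph{compact containment condition} says that for all $T,\eta>0$ there is a compact set which contains $\{\X^N_t:t\le T\}$ with probability at least $1-\eta$, for all $N$.

\begin{lemma}[Limit points]\label{L:limit}\
\begin{itemize}
\item[(i)] Under the compact containment condition $\{\X^N\}$ is tight, and its limit points have continuous paths. Here $\beta$ may depend on $N$ within $[\lb,\ub]$.
\item[(ii)] If $\beta$ is fixed and a limit point $\X$ is almost surely regular at almost every time, then it is a solution.
\end{itemize}
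\end{lemma}

\begin{proof}
(i) For $F\in\D$ the functions $\Omega_NF$ are uniformly bounded, and $\D+\R$ is a separating algebra. Tightness follows from \cite[Theorems~3.9.1 and~3.9.4]{EK86}. The jumps of $F(\X^N)$ are $O(1/N)$, and countably many $F$ separate points. This gives continuity.

(ii) We can write $\Omega F(\x)$ as the integral against $\nu^\x$ of a bounded function of the mass, the distances and the traits. By the continuous mapping theorem, $\Omega F$ is continuous at each regular $\x$. Let $H$ be a product of bounded continuous functions of the states at finitely many times before $s$. Then $H(M^F_t-M^F_s)$ is a bounded functional of the path which is almost surely continuous at $\X$. Its expectation vanishes by Lemma~\ref{L:gen}.
\end{proof}

\begin{lemma}[Properties of solutions]\label{L:sol}
Let $\X$ be a solution.
\begin{itemize}
\item[(i)] Its paths are continuous, and $\dd\langle M^F,M^H\rangle_t=Q(F,H)(\X_t)\,\dd t$ for $F,H\in\D$.
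\item[(ii)] For each monomial $\Phi$, the process $M^\Phi_{t\wedge\tau_R}$ is a martingale, and
\begin{equation}\label{e:mass}
 \PP(\tau_R\le T)\le\E\big[1\wedge e^{\bar\gamma T}m_0/R\big].
\end{equation}
For continuous paths, \eqref{e:mass} needs the martingale property only up to time $T\wedge\tau_R$.
\item[(iii)] If $\Gamma\equiv0$ and $m_0\le m_*$, then $\E[m_{t\wedge\tau_R}^n]\le n!\,(m_*+\ub t)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{e:Q}, uniformly in $|c|\le\|F\|$, we have $|\Omega(F-c)^2|\le C$ and $|\Omega(F-c)^4|\le C(F-c)^2$. Expand in powers of $c$ and take $c=F(\X_s)$. This gives $\E(F(\X_t)-F(\X_s))^2\le C(t-s)$, and then $\E(F(\X_t)-F(\X_s))^4\le C(t-s)^2$. By Kolmogorov's criterion $F(\X)$ is continuous, and hence so is $\X$. The bracket follows from \eqref{e:Q}.

(ii) Let $g\in C_c^\infty([0,\infty))$ equal $1$ on $[0,R+1]$. Put $g_\eps(m)=g(m)\chi(m/\eps)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then
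\[
 \Omega(g_\eps\Phi)=g_\eps\Omega\Phi+g_\eps'\big(\Phi\,\Omega m+Q(m,\Phi)\big)+g_\eps''\mu(\beta)\Phi .
\]
The functions $\Phi$, $\Omega m$, $Q(m,\Phi)$ and $\mu(\beta)$ are $O(m)$ as $m\to0$. So the terms containing derivatives of $\chi$ are $O(\1\{\eps\le m\le2\eps\})$. Thus $g_\eps\Phi\to g\Phi$ and $\Omega(g_\eps\Phi)\to\Omega(g\Phi)$ boundedly and pointwise, which proves the first claim. Since $\Omega m\le\bar\gamma m$, the process $e^{-\bar\gamma t}m_t$ stopped at $\tau_R$ is a supermartingale, given $m_0$. This gives \eqref{e:mass}.

(iii) We have $\Omega m^n\le n(n-1)\ub m^{n-1}$. Use induction on $n$.
\end{proof}

\section{Uniqueness without competition}\label{S:uniq}

In the neutral case, \eqref{e:mono} gives a triangular system of equations for the moment measures. We show that this system has only one \emph{nonnegative} solution.

\subsection{One ancestral line}
The following is a variant of Echeverr\'ia's theorem \cite{Ech82,BK93}. Step~1 of the proof adapts the argument of \cite[Theorem~4.9.17]{EK86}. We give the details because we assume neither local compactness of $K$ nor separability of the graph of $A$.

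\begin{lemma}[Resolvent equation]\label{L:res}
Let $c>0$, and let $\rho,\sigma$ be finite nonnegative measures on $K$ with $\rho(cf-Af)=\sigma(f)$ for all $f\in\D(A)$. Then $\rho=\sigma U_c$.
\end{lemma}

\begin{proof}
Since $\sigma(K)=c\rho(K)$, we may assume that $\rho(K)=1$.

\step{Step 1 ($\rho P_t\le e^{ct}\rho$).} Fix $\mathbf f=(f_1,\dots,f_d)\in\D(A)^d$ and $\eps\le1/(2c)$. Let $\chi$ be a polynomial which is convex on a ball containing the ranges of $\mathbf f$ and $\mathbf f-\eps A\mathbf f$. Convexity gives $A_N(\chi\circ\mathbf f)\ge\chi'(\mathbf f)\cdot A_N\mathbf f$, and the same inequality follows for $A$. Hence $\chi(\mathbf f-\eps A\mathbf f)\ge\chi(\mathbf f)-\eps A(\chi\circ\mathbf f)$. Integrating, we obtain
\[
 \rho\big(\chi(\mathbf f-\eps A\mathbf f)\big)\ge\rho_\eps\big(\chi(\mathbf f)\big),\qquad \rho_\eps:=(1-\eps c)\rho+\eps\sigma .
\]
By approximation this holds for every convex $\chi$ on $\R^d$. Strassen's theorem \cite{Str65} says that two compactly supported laws on $\R^d$ which are ordered in this way are the laws of a pair $(V,W)$ with $\E[W|V]=V$. Compose the map $\mathbf f$, the conditional law of $W$ given $V$, and the conditional law under $\rho$ of the trait given $\mathbf f-\eps A\mathbf f$. This yields a stochastic kernel $\eta$ on $K$ with
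\[
 \rho_\eps\eta=\rho,\qquad \eta(\mathbf f-\eps A\mathbf f)=\mathbf f\quad\rho_\eps\text{-a.e.}
\]
Let $(\zeta_j)$ be the Markov chain with kernel $\eta$ and initial law $\rho$. The law of $\zeta_j$ is at most $(1-\eps c)^{-j}\rho$, and $\mathbf f(\zeta_j)-\eps\sum_{i=1}^jA\mathbf f(\zeta_i)$ is a martingale.

Consider the net of processes $\xi^{\mathbf f,\eps}_t:=\zeta_{\lfloor t/\eps\rfloor}$, as $\mathbf f$ exhausts $\D(A)$ and $\eps\to0$. Their marginals are at most $e^{2ct}\rho$. By Prohorov's and Tychonoff's theorems, all finite-dimensional distributions converge along a subnet. Let $\xi$ be a process with the limiting distributions. Then $\xi_0$ has law $\rho$, and the law of $\xi_t$ is at most $e^{ct}\rho$.

Let $f\in\D(A)$. Eventually both $f$ and $f^2$ are components of $\mathbf f$, and then
\[
 \E\big(f(\xi^{\mathbf f,\eps}_t)-f(\xi^{\mathbf f,\eps}_s)\big)^2\le C_f(|t-s|+\eps).
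\]
The algebra $\D(A)$ separates points, so it is dense in $L^2(\rho)$. By the bound on the marginals, $t\mapsto g(\xi^{\mathbf f,\eps}_t)$ is therefore asymptotically equicontinuous in $L^2$ on bounded intervals, for every $g\in C_b(K)$. This has two consequences. First, $\xi$ is continuous in probability, so we may take it measurable. Second, for $h_i\in C_b(K)$ and $s_i\le s<t$, the expectations of $Af(\xi_u^{\mathbf f,\eps})\prod_ih_i(\xi^{\mathbf f,\eps}_{s_i})$ converge uniformly in $u\in[s,t]$. The martingale identity thus passes to the limit, and $\xi$ solves the martingale problem for $A$. By Assumption~\ref{A:mut}(iii), $\xi_t$ has law $\rho P_t$.

\step{Step 2 (Identification).} By Step~1, $\sigma_t:=t^{-1}(\rho-e^{-ct}\rho P_t)$ is a nonnegative measure. For $f\in\D(A)$,
\[
 \sigma_t(f)=\frac1t\int_0^te^{-cs}\rho P_s(cf-Af)\,\dd s\longrightarrow\sigma(f)\qquad(t\downarrow0).
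\]
Hence $\sigma_t\Rightarrow\sigma$. For $g\in C_b(K)$ we have $U_cg\in C_b(K)$, and so
\[
 \sigma(U_cg)=\lim_{t\downarrow0}\sigma_t(U_cg)=\lim_{t\downarrow0}\frac1t\int_0^te^{-cs}\rho P_sg\,\dd s=\rho(g).\qedhere
\]
\end{proof}

\subsection{Several ancestral lines}

\begin{proposition}[Resolvent equation on $K^n$]\label{P:lines}
Let $b$ be a Borel function on $K$, bounded above and away from zero. Let $q>0$ and $\lambda_1,\dots,\lambda_n\ge0$, and let $\sigma$ be a finite nonnegative measure on $K^n$. Then there is at most one finite nonnegative measure $\rho$ on $K^n$ such that
\begin{equation}\label{e:lines}
 \rho\Big(q\prod_lf_l(\kappa_l)-\sum_lb(\kappa_l)(g_l-\lambda_lf_l)(\kappa_l)\prod_{j\ne l}f_j(\kappa_j)\Big)=\sigma\Big(\prod_lf_l(\kappa_l)\Big)
\end{equation}
whenever $f_l\in\D(A)$ and $g_l=Af_l$.
\end{proposition}

\begin{proof}
Let $\mathcal B(K)$ be the Banach space of bounded Borel functions, and let
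\[
 \hat A:=\{(f,g)\in\mathcal B(K)^2:\ f=U_c(cf-g)\}.
\]
By the resolvent identity, $\hat A$ does not depend on $c>0$. It contains the graph of $A$.

\step{Step 1 (Extension to $\hat A$).} We show, one coordinate at a time, that \eqref{e:lines} holds for all $(f_l,g_l)\in\hat A$. Suppose this has been done for the coordinates $l<k$, and fix admissible pairs $(f_j,g_j)$ for $j\ne k$. The identity is multilinear and $A1=0$, so we may assume $f_j\ge1$. Put $\varphi:=\prod_{j\ne k}f_j(\kappa_j)$ and
\[
 v:=(c-\lambda_k)b(\kappa_k)-q+\sum_{j\ne k}b(\kappa_j)\Big(\frac{g_j(\kappa_j)}{f_j(\kappa_j)}-\lambda_j\Big).
\]
Choose $c$ so large that $v\ge0$. Let $\rho'$ and $\sigma'$ be the $k$th marginals of the nonnegative measures $b(\kappa_k)\varphi\rho$ and $\varphi\sigma+v\varphi\rho$. Then \eqref{e:lines} reads $\rho'(cf_k-g_k)=\sigma'(f_k)$. It holds on the graph of $A$, so $\rho'=\sigma'U_c$ by Lemma~\ref{L:res}. It therefore holds on $\hat A$.

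\step{Step 2 (Semigroups).} Put $\mathcal L_l:=\{(f,b(g-\lambda_lf)):(f,g)\in\hat A\}$. Let $q'>0$, $h\in\mathcal B(K)$ and $c\ge\lambda_l+q'/\inf b$. Then $(f,q'f-h)\in\mathcal L_l$ if and only if
\[
 f=U_c\big((c-\lambda_l-q'/b)f+h/b\big).
\]
The right hand side is a strict contraction in $f$, and it preserves the ball $\|f\|\le\|h\|/q'$. So there is exactly one solution, and it lies in that ball. In other words, $\mathcal L_l$ is dissipative and $q'-\mathcal L_l$ is onto. Let $B_0\supseteq\D(A)$ be the closure of the domain of $\hat A$. By the Hille--Yosida theorem for linear relations \cite[Theorem~1.4.3]{EK86}, $\mathcal L_l\cap(B_0\times B_0)$ generates a strongly continuous contraction semigroup $(S^l_t)$ on $B_0$.

Now let $\rho,\tilde\rho$ be two solutions, and let $f_l$ lie in the domain of the generator of $S^l$. By Step~1, the bounded function $y(t):=(\rho-\tilde\rho)(\bigotimes_lS^l_tf_l)$ satisfies $y'=qy$. Hence $y(0)=0$. By density, $(\rho-\tilde\rho)(\bigotimes_lf_l)=0$ for all $f_l\in\D(A)$, and so $\rho=\tilde\rho$.
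\end{proof}

\begin{proposition}[Neutral uniqueness]\label{P:neutral}
For $\Gamma\equiv0$, two solutions with the same initial law have the same law.
\end{proposition}

\begin{proof}
By \cite[Corollary~4.4.3]{EK86} it is enough to determine the law of each $\X_t$. Conditioning on $\{m_0\le m_*\}$, we may assume that Lemma~\ref{L:sol}(iii) applies. Define nonnegative measures on $K^n$ by
\[
 \rho_t^{n,\lambda}(f):=\E\int e^{-\sum_{i<j}\lambda_{ij}r(x_i,x_j)}f(\kappa_1,\dots,\kappa_n)\,\dd\mu_t^{\otimes n}.
\]
Their masses grow at most polynomially in $t$. By Lemma~\ref{L:sol} and \eqref{e:mono}, for $f=\bigotimes_l f_l$ with $f_l\in\D(A)$,
\[
 \rho_t^{n,\lambda}(f)=\rho_0^{n,\lambda}(f)+\int_0^t\rho_s^{n,\lambda}\Big(\sum_lp\beta(\kappa_l)(A^{(l)}-\lambda_l)f\Big)\dd s+\int_0^t\sigma_s(f)\,\dd s .
\]
Here $\sigma_s$ comes from the last sum in \eqref{e:mono}. It is a nonnegative measure determined by the measures $\rho_s^{n-1,\lambda'}$, and it vanishes for $n=1$.

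We claim that the initial law determines all $\rho^{n,\lambda}_t$. For $p=0$ this is immediate by induction on $n$. For $p>0$, the Laplace transform $\int_0^\infty e^{-qt}\rho_t^{n,\lambda}\dd t$ solves \eqref{e:lines} with $b=p\beta$ and $\sigma=\rho_0^{n,\lambda}+\int_0^\infty e^{-qt}\sigma_t\,\dd t$. The claim then follows by induction from Proposition~\ref{P:lines} and the continuity of $t\mapsto\rho^{n,\lambda}_t(f)$.

Thus $\E[m_t^j\Phi(\X_t)]$ is determined for all $j\ge0$ and all monomials $\Phi$. By Lemma~\ref{L:sol}(iii), $m_t$ has an exponential moment. So the signed measure $\E[\Phi(\X_t);m_t\in\cdot\,]$ is determined by its moments. Hence $\E F(\X_t)$ is determined for all $F\in\D$.
\end{proof}

\section{The compact containment condition and existence without competition}\label{S:cc}

In this section $\gamma^{\rm birth}=\gamma^{\rm death}=0$. Fix initial states with $\X_0^N\Rightarrow\X_0$ and $m(\X_0^N)\le m_*$, where $N$ runs through an infinite set of integers. Let $\bP^{N,\beta}$ be the law of the $N$th system with branching rate $\beta$. The measures $\pi_N:=\E\mu_0^N(X\times\cdot)$ converge weakly to $\pi:=\E\mu_0(X\times\cdot)$. Put $\pi^*:=\pi U_1$ if $p>0$, and $\pi^*:=\pi$ if $p=0$.

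Let $\mathcal P$ be the set of all weak limits of sequences $\bP^{N_j,\beta_j}$, where $N_j\to\infty$ and the $\beta_j$ are Borel with values in $[\lb,\ub]$.

\begin{proposition}[Neutral limit points]\label{P:cc}\
\begin{itemize}
\item[(i)] Every such sequence satisfies the compact containment condition, and $\mathcal P$ is compact.
\item[(ii)] For each $T$ there is $C_T$ such that $\E\int_0^T\mu_t(f)\,\dd t\le C_T\pi^*(f)$ under every $\bP\in\mathcal P$, for all Borel $f\ge0$.
\item[(iii)] If $p>0$, the conclusions of Theorem~\ref{T:geom} hold under every $\bP\in\mathcal P$.
\end{itemize}
\end{proposition}

As in \cite{GPW13,KW19}, the idea for (i) is to count ancestors and to compare genetic distance with elapsed time. Such a comparison was suggested as a route to the mark function in \cite[Subsection~4.3]{KL15}.

\begin{proof}
Fix $T$. All estimates are made on $[0,T+2]$, and constants $C$ do not depend on $N$, on $\beta$ or on the mesh $\delta$ introduced below. The mass is a martingale, with
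\begin{equation}\label{e:Doob}
 \PP\big(\sup\nolimits_tm_t>R\big)\le m_*/R,\qquad \E m_t^2\le m_*^2+2\ub m_*t .
\end{equation}

\step{Step 1 (Ancestral lines).} An individual alive at time $t$ has an ancestral line $(\kappa_s,a_s)_{s\le t}$. Here $\kappa_s$ is the trait of its ancestor at time $s$, and $Na_s$ is the number of mutations on the line up to time $s$. The distance between two individuals at time $t$ is at most the sum of their increments $a_t-a_s$ plus the distance between their ancestors at time $s$. Equality holds if these ancestors are different individuals.

Births and deaths occur at the same rate. So the many-to-one formula holds without weights: given the past, the mean empirical measure of the lines evolves like the law of the Markov process which jumps from $(\kappa,a)$ to $(\kappa',a+1/N)$ at rate $Np\beta(\kappa)\alpha_N(\kappa,\dd\kappa')$. Let $\mathrm P$ be the finite measure governing this process started from $\pi_N\otimes\delta_0$. Let $(E_t)$ be an increasing right-continuous family of events, with $E_t$ determined by the line up to time $t$. Then the mass of the individuals whose line lies in $E_t$ is a submartingale, and therefore
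\begin{equation}\label{e:max}
 \PP\big(\sup\nolimits_{t\le T}\mu_t(\text{line in }E_t)>\eps\big)\le\mathrm P(E_T)/\eps .
\end{equation}

Under $\mathrm P$, the process $a_t-p\int_0^t\beta(\kappa_u)\dd u$ is a martingale with second moment at most $C/N$. Let $B_t$ be the set of individuals along whose line it has reached $N^{-1/4}$ in absolute value by time $t$. By Doob's inequality and \eqref{e:max},
\begin{equation}\label{e:bad}
 \sup\nolimits_{t\le T}\mu_t(B_t)\to0\quad\text{in probability, uniformly in }\beta .
\end{equation}
Also, $\kappa_t$ is the jump process with generator $A_N$ run with the clock $p\int_0^t\beta(\kappa_u)\dd u\le\ub t$.

\step{Step 2 (Families).} Let $\delta\le1$ be a power of $1/2$, let $N\ge1/\delta$, and put $t_k=k\delta$ for $0\le k\le T/\delta$. A \emph{$k$-family} consists of the descendants of one individual alive at time $t_k$, including that individual. Let $N$ be large, depending on $\delta$, and let $t\in[t_{k+1},t_{k+2}]$. By Step~1, two individuals outside $B_t$ have distance
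\begin{equation}\label{e:sep}
 \le5\ub\delta\ \text{ if they are in the same $k$-family},\qquad \ge p\lb\delta\ \text{ otherwise}.
\end{equation}
Given the past at time $t_k$, the $k$-families are independent. The size of each goes up and down by one at equal rates, which lie between $N\lb$ and $N\ub$ times the size. We need three estimates.

\smallskip\emph{(a) Number of families.} Let $n_s$ be the size of a family at time $t_k+s$, and put $v(s):=(1+N\lb s)^{-1}$. The process $1-(1-v(\delta-s))^{n_s}$ is a supermartingale on $[0,\delta]$. Indeed, with $v=v(\delta-s)$, the time derivative contributes $N\lb n_s(1-v)^{n_s-1}v^2$ to its drift, and the jumps contribute at most the negative of this. So a family survives for time $\delta$ with probability at most $1/(N\lb\delta)$.

Let $S_k$ be the number of $k$-families alive at time $t_{k+1}$. By independence, $\E[e^{S_k}|\F_{t_k}]\le\exp(2m_{t_k}/(\lb\delta))$. Fix $\theta\in(0,1]$ and put $J_\delta:=\lceil3\delta^{-1-\theta}/\lb\rceil$. Markov's inequality and \eqref{e:Doob} with $R=\delta^{-\theta}$ give
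\begin{equation}\label{e:S}
 \PP\big(\max\nolimits_kS_k>J_\delta\big)\le m_*\delta^\theta+(T/\delta+1)e^{-1/(\lb\delta)}\le C\delta^\theta .
\end{equation}

\emph{(b) Masses of families.} Let $y_s=n_s/N$. For $n\ge2$, the drift of $y_s^n$ lies between $0$ and $C_ny_s^{n-1}$. By induction, $\E y_s^n\le C_nN^{-1}(s+N^{-1})^{n-1}$. Let $Y^k_t$ be the sum of the $n$th powers of the masses of the $k$-families at time $t$. It is a submartingale with $\E Y^k_{t_{k+2}}\le C\delta^{n-1}$. Hence
\begin{equation}\label{e:Y}
 \PP\Big(\max_k\sup_{t\in[t_k,t_{k+2}]}Y^k_t>\delta^{n-3}\Big)\le C\delta .
\end{equation}

\emph{(c) Traits within families.} Fix $f\in\D(A)$. Let $V^k_t$ be $1/N$ times the sum of $(f(\kappa_t)-f(\kappa_{t_k}))^2$ over the lines of the individuals alive at time $t\ge t_k$. The functions $A_N(f-c)^2$ are bounded uniformly in $N$ and $|c|\le\|f\|$. So the drift of $V^k$ is at most $Cm_t$ in absolute value, and $\E V_t^k\le C\delta$ on $[t_k,t_{k+2}]$. The summands are bounded, so the bracket of the martingale part grows at rate at most $C(V_t^k+m_t/N)$. Doob's inequality and \eqref{e:Doob} give $\E\sup_{[t_k,t_{k+2}]}(V^k_t)^2\le C\delta^2$. Hence
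\begin{equation}\label{e:V}
 \PP\Big(\max_k\sup_{t\in[t_k,t_{k+2}]}V^k_t>\delta^{1/4}\Big)\le C\delta^{1/2}.
\end{equation}

\step{Step 3 (Proof of (i)).} Fix $\eps,\eta>0$. We find $J$ and $K'$ such that, with probability at least $1-C\eta$, the properties in (M3) hold at all times $t\le T$. Intersecting over $\eps=2^{-i}$, with summable values of $\eta$, then gives compact containment. Each single law on the Skorokhod space is tight, so it is enough to consider large $N$.

The mass is bounded by \eqref{e:Doob}. The traits are controlled by \eqref{e:max}, applied to the event that the line has left $K'$, together with Assumption~\ref{A:mut}(i) and the time change in Step~1.

Put $\eps':=\eps\min(\eta,1/4)$. By tightness of $\{\X_0^N\}$ there is $J_0$ such that, with probability at least $1-\eta$, we can remove initial mass at most $\eps'$ and leave a set of diameter at most $J_0$ covered by $J_0$ balls of radius $\eps'$. The mass of the descendants of the removed individuals is a martingale. It exceeds $\eps/2$ with probability at most $2\eta$.

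At time $t$, remove these descendants and the set $B_t$. By \eqref{e:bad}, the removed mass stays below $\eps$ outside an event of probability $C\eta$. What remains has diameter at most $J_0+2\ub T+2$. Choose $\delta$ so small that $5\ub\delta\le\eps/2$ and the bound in \eqref{e:S} is at most $\eta$. For $t\le\delta$, the remainder is covered by $J_0$ sets of diameter at most $2\eps'+5\ub\delta\le\eps$. For $t\ge\delta$, it is covered by $\max_kS_k$ sets of diameter at most $5\ub\delta$, by \eqref{e:sep}. This proves compact containment, and tightness follows from Lemma~\ref{L:limit}(i).

Given $\bP_j\in\mathcal P$, choose $N_j\to\infty$ and $\beta_j$ such that $\bP^{N_j,\beta_j}$ is within Prohorov distance $1/j$ of $\bP_j$. This sequence is tight and its limit points lie in $\mathcal P$. So $\mathcal P$ is compact.

\step{Step 4 (Proof of (ii)).} Let $f\ge0$ be bounded and continuous, and let $p>0$. By the many-to-one formula and the time change,
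\[
 \E\int_0^T\mu^N_t(f)\,\dd t\le\frac1{p\lb}\int_0^{\ub T}\pi_N\big(e^{sA_N}f\big)\dd s\longrightarrow\frac1{p\lb}\int_0^{\ub T}\pi P_sf\,\dd s\le\frac{e^{\ub T}}{p\lb}\,\pi^*(f).
\]
For $p=0$ the left hand side equals $T\pi_N(f)$. Fatou's lemma gives (ii) for continuous $f$, and hence for Borel $f$.

\step{Step 5 (Proof of (iii)).} Let $\Psi\ge0$ be lower semicontinuous on $\M^K$. The set of paths with $\sup_{t\in[\delta,T]}\Psi>c$ is a neighbourhood of each continuous path that it contains. An asymptotic upper bound for its probability therefore passes from the particle systems to $\bP$. We apply this to three functionals. In each case the bound is summable over $\delta=2^{-j}$, so that the Borel--Cantelli lemma applies.

\smallskip\emph{Compactness and upper bound on the dimension.} Let
\[
 \Psi_1:=\mu^{\otimes(J_\delta+1)}\{r(x_i,x_j)>5\ub\delta\text{ for all }i<j\}.
\]
This is the measure of an open set of distance matrices, so it is lower semicontinuous. On $\{\max_kS_k\le J_\delta\}$, \eqref{e:sep} gives $\Psi_1(\X_t^N)\le(J_\delta+1)m_t^{J_\delta}\mu_t(B_t)$. By \eqref{e:bad} and \eqref{e:S}, $\bP(\sup_{[\delta,T]}\Psi_1>0)\le C\delta^\theta$. If $\Psi_1=0$, the support is covered by $J_\delta$ closed balls of radius $5\ub\delta$. So almost surely, for all $t\in(0,T]$, the support is compact and has upper box dimension at most $1+\theta$.

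\smallskip\emph{Atoms and lower bound on the dimension.} For $n>3$ let
\[
 \Psi_2:=\mu^{\otimes n}\{r(x_1,x_l)<p\lb\delta\text{ for all }l\}.
\]
By \eqref{e:sep}, $\Psi_2(\X^N_t)\le Y^k_t+nm_t^{n-1}\mu_t(B_t)$ for $t\in[t_{k+1},t_{k+2}]$. So $\bP(\sup_{[\delta,T]}\Psi_2>2\delta^{n-3})\le C\delta$ by \eqref{e:Y}. Almost surely, for all small dyadic $\delta$ and all $t\in[\delta,T]$, every set of diameter less than $p\lb\delta$ thus has $\mu_t$-mass at most $2\delta^{1-3/n}$. There are therefore no atoms. If $m_t>0$, the mass distribution principle shows that the Hausdorff dimension is at least $1-3/n$. Now let $n\to\infty$ and $\theta\to0$.

\smallskip\emph{Mark function.} For $f\in\D(A)$ let
\[
 \Psi_3:=\inf_u\int(f(\kappa)-u(x))^2\,\mu(\dd z),
\]
where $u$ ranges over the functions on $X$ with $\|u\|\le\|f\|$ and Lipschitz constant at most $2\|f\|/(p\lb\delta)$. Such functions extend to any larger metric space with the same bounds. To see that $\Psi_3$ is lower semicontinuous, embed a convergent sequence as in (M2) and extend near minimizers to $E$. A subsequence of them converges uniformly on compact sets, and the integrals converge along it.

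In the particle system, for $t\in[t_{k+1},t_{k+2}]$, assign to each individual outside $B_t$ the value $f(\kappa_{t_k})$ on its line. By \eqref{e:sep} this extends to an admissible $u$. Thus $\Psi_3(\X^N_t)\le V^k_t+4\|f\|^2\mu_t(B_t)$, and $\bP(\sup_{[\delta,T]}\Psi_3>2\delta^{1/4})\le C\delta^{1/2}$ by \eqref{e:V}. So almost surely, for all $t\in(0,T]$, the function $f(\kappa)$ is a limit in $L^2(\mu_t)$ of functions of $x$ alone. Apply this to countably many $f$ which separate the points of $K$. It follows that the conditional law of $\kappa$ given $x$ is a Dirac measure for almost every $x$. This is the mark function.
\end{proof}

\begin{proposition}[Neutral existence]\label{P:exist}\
\begin{itemize}
\item[(i)] If $\beta$ is continuous $\pi^*$-almost everywhere, every limit point of $\bP^{N,\beta}$ is a neutral solution.
\item[(ii)] For every Borel $\beta$ with values in $[\lb,\ub]$, the set $\mathcal P$ contains a neutral solution.
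\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Proposition~\ref{P:cc}(ii) and Lemma~\ref{L:limit}(ii).

For (ii), choose continuous $\beta_j$ with values in $[\lb,\ub]$ such that $\pi^*(|\beta_j-\beta|)\to0$. By (i) there is a solution $\bP_j\in\mathcal P$ for $\beta_j$. Along a subsequence, $\bP_j\Rightarrow\bP\in\mathcal P$. Let $W^\beta$ be a functional $H(M^F_t-M^F_s)$ as in the proof of Lemma~\ref{L:limit}, formed with the rate $\beta$. By \eqref{e:Omega}, replacing $\beta$ by $\beta'$ changes $\Omega F$ by at most $C\mu(|\beta-\beta'|)$. So Proposition~\ref{P:cc}(ii) gives
\[
 \E|W^\beta-W^{\beta'}|\le C\pi^*(|\beta-\beta'|)
\]
under every law in $\mathcal P$. Since $W^{\beta_i}$ is bounded and continuous at continuous paths, and $\bP_j(W^{\beta_j})=0$,
\[
 |\bP(W^{\beta_i})|=\lim_j|\bP_j(W^{\beta_i}-W^{\beta_j})|\le C\pi^*(|\beta_i-\beta|).
\]
Letting $i\to\infty$ gives $\bP(W^\beta)=0$.
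\end{proof}

\section{Adding competition}\label{S:comp}

\subsection{Change of measure for solutions}
By Lemma~\ref{L:sol}(i) we may regard solutions as laws on $C([0,\infty),\M^K)$, with canonical filtration $(\F_t)$. Stochastic calculus is done in the usual augmentation. When we compare laws that are equivalent on $\F_T$, we work on $[0,T]$, where their null sets agree. We write $\mathcal E(L)=\exp(L-\frac12\langle L\rangle)$.

\begin{proposition}[Change of the kernel]\label{P:girs}
Let $\Gamma,\Gamma'$ satisfy Assumption~\ref{A:rates}, put $\Delta:=\Omega^{\Gamma'}-\Omega^\Gamma$, and let $\bP$ be a solution for $\Gamma$. Then there is a continuous local $\bP$-martingale $L$ with $L_0=0$ and
\begin{equation}\label{e:L}
 \langle L,M^F\rangle_t=\int_0^t\Delta F(\X_s)\,\dd s,\qquad F\in\D,
\end{equation}
such that $\mathcal E(L)$ is a martingale. The law with density $\mathcal E(L)_t$ on each $\F_t$ is a solution for $\Gamma'$.
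\end{proposition}

\begin{proof}
We have $\Delta F=\int\mu(\dd z)(G'-G)(z)\nabla F(z)$. By the Cauchy--Schwarz inequality and $\beta\ge\lb$, there is a continuous increasing function $c\ge1$ with
\begin{equation}\label{e:CS}
 |\Delta F|^2\le c(m)\,Q(F,F),\qquad F\in\D .
\end{equation}
Put $w_s:=e^{-s}c(m_s)^{-1/2}$. Consider the Hilbert space of continuous $L^2$-bounded martingales starting at $0$, with $\|Y\|^2=\E\langle Y\rangle_\infty$. Let $\mathcal S$ be the subspace of finite sums $Y=\sum_iH^i\cdot M^{F_i}$, where $F_i\in\D$ and the $H^i$ are bounded, predictable and zero after a fixed time. Put
\[
 \ell(Y):=\E\int_0^\infty w_s\sum_iH_s^i\,\Delta F_i(\X_s)\,\dd s .
\]
Apply \eqref{e:CS} to $\sum_iH^i_sF_i$ for each fixed time and path, and use Lemma~\ref{L:sol}(i). For every predictable set $E$ we obtain
\begin{equation}\label{e:ell}
 |\ell(\1_E\cdot Y)|\le\Big(\E\int_0^\infty\1_Ee^{-2s}\dd s\Big)^{1/2}\|\1_E\cdot Y\| .
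\end{equation}
So $\ell$ is well defined and bounded, and \eqref{e:ell} extends to the closure $\overline{\mathcal S}$. By the Riesz theorem, there is $L'\in\overline{\mathcal S}$ with $\ell(Y)=\E\langle L',Y\rangle_\infty$ on $\overline{\mathcal S}$.

Taking $Y=H\cdot M^F$ shows that $\dd\langle L',M^F\rangle_s=w_s\Delta F(\X_s)\dd s$. Taking $Y=L'$ in \eqref{e:ell} gives $\E\int\1_E\,\dd\langle L'\rangle\le\E\int\1_Ee^{-2s}\dd s$ for all $E$, that is, $\dd\langle L'\rangle_s\le e^{-2s}\dd s$. Thus $L:=w^{-1}\cdot L'$ satisfies \eqref{e:L} and $\dd\langle L\rangle_s\le c(m_s)\dd s$.

By Novikov's criterion, $\bP_R:=\mathcal E(L)_{T\wedge\tau_R}\bP$ is a probability measure. By Girsanov's theorem it solves the problem for $\Gamma'$ up to time $T\wedge\tau_R$. So \eqref{e:mass} gives
\[
 \E\,\mathcal E(L)_T\ge\bP_R(\tau_R>T)\to1\qquad(R\to\infty).
\]
Hence $\mathcal E(L)$ is a martingale. The measures $\mathcal E(L)_T\bP$ on $\F_T$ are consistent, so they define a law on the path space. It is a solution for $\Gamma'$ by Girsanov's theorem.
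\end{proof}

\begin{proposition}[Uniqueness]\label{P:uniq}
Two solutions $\bP_1,\bP_2$ for $\Gamma$ with the same initial law coincide.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:girs} to $\bP_i$ with $\Gamma'=0$, and call the resulting local martingale $L_i$. By Proposition~\ref{P:neutral}, both new laws are the same neutral solution $\bP^0$.

Fix $T$. By Girsanov's theorem, $\tilde L_i:=\langle L_i\rangle-L_i$ is a continuous local $\bP^0$-martingale on $[0,T]$, and $\bP_i=\mathcal E(\tilde L_i)_T\bP^0$ on $\F_T$. Let $M^{F,0}$ be the martingales of the neutral problem. By \eqref{e:L},
\[
 \langle\tilde L_i,M^{F,0}\rangle_t=\int_0^t(\Omega^\Gamma-\Omega^0)F(\X_s)\,\dd s,\qquad i=1,2.
\]
Let $Y$ be $\tilde L_1-\tilde L_2$, stopped at time $T$ or when its absolute value reaches $1$. Then $Y$ is a bounded martingale orthogonal to every $M^{F,0}$. Therefore $(1+Y_T)\bP^0$ is again a neutral solution with the same initial law. Proposition~\ref{P:neutral} forces $Y_T=0$. Hence $Y\equiv0$, so $\tilde L_1=\tilde L_2$ on $[0,T]$, and $\bP_1=\bP_2$ on $\F_T$.
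\end{proof}

\subsection{Change of measure for the particle systems}
Let $\bP^N$ be the law of $\X^N$ with competition. Let $\bP^{N,\beta}$ be the law without competition and with the same initial state.

\begin{lemma}[Contiguity]\label{L:contig}
Suppose $m(\X^N_0)\le m_*$. For all $T,R,N$ and every functional $\varphi$ of the path up to time $T$ with $0\le\varphi\le1$,
\begin{equation}\label{e:contig}
 \bP^N(\varphi)\le m_*e^{\bar\gamma T}/R+e^{TR\gamma_R^2/\lb}\,\bP^{N,\beta}(\varphi)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first term bounds $\bP^N(\tau_R\le T)$, by the supermartingale inequality. Up to time $T\wedge\tau_R$, the competition changes each individual birth or death rate from $\lambda=N\beta(\kappa)$ to $\lambda+g$, with $0\le g\le\gamma_R$. The likelihood ratio is
\[
 D=\prod_{\text{jumps}}(1+g/\lambda)\,\exp\Big(-\int_0^{T\wedge\tau_R}\sum g\,\dd t\Big),
\]
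where the sum runs over the possible births and deaths. Its square equals $\exp(\int_0^{T\wedge\tau_R}\sum g^2/\lambda\,\dd t)$ times the likelihood ratio for the rates $(\lambda+g)^2/\lambda$. The sum has at most $2NR$ terms, each at most $\gamma_R^2/(N\lb)$. Hence $D^2$ has neutral expectation at most $\exp(2TR\gamma_R^2/\lb)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Occupation measure of mass and distance}
The next lemma is what allows discontinuous kernels. It is an estimate of Krylov type \cite{Kry80}, with the distance in the role of time. We prove it by a duality argument of the kind used for reaction--diffusion equations in \cite{PS00}.

\begin{lemma}[Absolute continuity]\label{L:occ}
Let $p>0$, let $\X$ be a neutral solution with $m_0\le m_*$, and let $Z\subseteq(0,\infty)\times\R_+$ be a Lebesgue null Borel set. Then almost surely $\mu_t^{\otimes2}\{(m_t,r(x,x'))\in Z\}=0$ for almost every $t$.
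\end{lemma}

\begin{proof}
Define a finite measure on $(0,\infty)\times\R$ by $\varrho(u):=\E\int_0^T\dd t\int u(m_t,r(x,x'))\,\dd\mu_t^{\otimes2}$. Let $\varrho_1$ and $\varrho_2$ be defined in the same way with the additional weights $2p\beta(\kappa)$ and $\mu_t(\beta)$. For $F_u:=\int u(m,r(x,x'))\,\dd\mu^{\otimes2}$, formula \eqref{e:Omega} gives
\[
 \Omega^0F_u=\int\big\{2p\beta(\kappa)\partial_ru+\mu(\beta)\partial_m^2u+4\beta(\kappa)\partial_mu\big\}\dd\mu^{\otimes2}+2\mu(\beta)u(m,0).
\]
The process $M^{F_u}$ is a martingale for every $u\in C_c^\infty((0,\infty)\times\R)$. To see this, approximate $u$ in $C^2$ on $\{r\ge0\}$ by polynomials in $(m,e^{-r})$ times a fixed cutoff in $m$. Taking expectations and using Lemma~\ref{L:sol}(iii), we get
\begin{equation}\label{e:pde}
 |\varrho_1(\partial_ru)+\varrho_2(\partial_m^2u)|\le C(\|u\|+\|\partial_mu\|).
\end{equation}

Fix $0\le\chi\in C_c^\infty((0,\infty)\times\R)$. Replacing $u$ by $\chi u$ shows that \eqref{e:pde} holds, with a new constant, for $\chi\varrho_1,\chi\varrho_2$ and all smooth $u$ on $\R^2$. Convolve $\chi\varrho,\chi\varrho_1,\chi\varrho_2$ with the same mollifier, and call the densities $v,v_1,v_2$. Then \eqref{e:pde} holds for $v_1,v_2$ with the same constant. Also $v_1,v_2\ge c_0v$, where $c_0>0$ depends only on $p\lb$ and $\chi$.

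Testing with functions of $r$ alone gives $\sup_r\int v_1(m,r)\,\dd m\le C$. Now take
\[
 u(m,r):=\frac12\int e^{-|m-m'|}v_1(m',r)\,\dd m'.
\]
Then $\|u\|+\|\partial_mu\|\le C$ and $\partial_m^2u=u-v_1$. By symmetry of the kernel, $\iint v_1\partial_ru=\frac12\iint\partial_r(v_1u)=0$. So \eqref{e:pde} yields
\[
 c_0^2\iint v^2\le\iint v_1v_2\le\iint v_2u+C^2 .
\]
The right hand side is bounded independently of the mollifier. Hence $\chi\varrho$ has a density in $L^2$. As $\chi$ and $T$ were arbitrary, the lemma follows.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:wp}]
Suppose first that $m_0\le m_*$. Given $\X_0$, sample $\lfloor Nm_0\rfloor$ independent points from $\bar\mu_0$ and give each of them mass $1/N$. The resulting states converge almost surely to $\X_0$. Proposition~\ref{P:exist}(ii) then gives a neutral solution. For a general initial law, take the mixture of the solutions for its restrictions to $\{k\le m<k+1\}$, $k\ge0$.

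Proposition~\ref{P:girs} turns the neutral solution into a solution for $\Gamma$, with an equivalent law on each $\F_T$. Uniqueness is Proposition~\ref{P:uniq}, and continuity is Lemma~\ref{L:sol}(i). Since $\D\subseteq C_b(\M^K)$ and $\Omega F$ is bounded for $F\in\D$, the strong Markov property follows from uniqueness as in \cite[Theorem~4.4.2]{EK86}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
Passing to a subsequence, we may assume that $\X^N_0\Rightarrow\X_0$. Conditioning on $\{m(\X_0^N)\le m_*\}$ changes the laws by an arbitrarily small amount in total variation when $m_*$ is large. If $m_*$ is not an atom of the law of $m_0$, the conditioned initial laws converge as well. So we may assume that $m(\X_0^N)\le m_*$.

By Proposition~\ref{P:cc}(i), the laws $\bP^{N,\beta}$ satisfy the compact containment condition. By \eqref{e:contig}, choosing first $R$ and then the compact set, so do the laws $\bP^N$. Lemma~\ref{L:limit}(i) gives tightness.

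Let $\bP^N\Rightarrow\bP$ along a subsequence. Along a further subsequence, $\bP^{N,\beta}\Rightarrow\bP^0\in\mathcal P$. Both limits are carried by continuous paths. So \eqref{e:contig} passes to the limit for continuous functions of finitely many coordinates. By approximation in $L^1(\bP+\bP^0)$, it holds for the limits and all $\F_T$-measurable $\varphi$ with values in $[0,1]$. Letting $R\to\infty$ shows that
\begin{equation}\label{e:ac}
 \bP\ll\bP^0\quad\text{on }\F_T,\text{ for every }T .
\end{equation}

Now let Assumption~\ref{A:cont} hold. Then $\pi^*(K_0)=0$, so $\bP^0$ is the neutral solution by Proposition~\ref{P:exist}(i). By Proposition~\ref{P:cc}(ii) and Lemma~\ref{L:occ}, $\X_t$ is regular for $(\beta,\Gamma)$ at almost every $t$, $\bP^0$-almost surely. By \eqref{e:ac} the same is true under $\bP$. Lemma~\ref{L:limit}(ii) shows that $\bP$ is a solution for $\Gamma$, and Theorem~\ref{T:wp} identifies it.
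\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:geom}]
By conditioning as above, we may assume that the initial mass is bounded. On each $\F_T$, the law of $\X$ is absolutely continuous with respect to a law in $\mathcal P$. For a solution this follows from Theorem~\ref{T:wp} and Proposition~\ref{P:exist}(ii). For a limit point it is \eqref{e:ac}, which did not use Assumption~\ref{A:cont}. Now apply Proposition~\ref{P:cc}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
(i) Take $p=1$, any mutation mechanism satisfying Assumption~\ref{A:mut}, and $\beta\equiv1$. Let $\gamma^{\rm death}=0$ and $\gamma^{\rm birth}=\1_{\mathbb D}(m)$, where $\mathbb D$ is the set of dyadic rationals. Start from a single point of mass one and fixed trait.

For $N=2^k$ the mass is always dyadic, so the system is the one with $\gamma^{\rm birth}\equiv1$. By Theorem~\ref{T:conv} it converges to the solution for $\Gamma\equiv1$. The mass of this solution is a Feller diffusion with mean $e^t$.

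For $N=3^k$ the mass is dyadic only when it is an integer, so the system is the one with $\gamma^{\rm birth}=\1_{\mathbb Z}(m)$. This kernel satisfies Assumption~\ref{A:cont}. By Lemma~\ref{L:occ}, the neutral solution solves the martingale problems for both $\1_{\mathbb Z}(m)$ and $\1_{\mathbb D}(m)$. It is therefore the limit along $N=3^k$, and it is the only solution for $\1_{\mathbb D}(m)$. Its mean mass is $1$, so it differs from the first limit.

(ii) Take $\beta\equiv0$ and $\Gamma=\sqrt{|m-1|}\wedge1$. A one-point space of fixed trait, whose mass satisfies $\dot m=m\Gamma(m)$, solves the martingale problem. This differential equation has more than one solution with $m_0=1$.
\end{proof}

\end{document}
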